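\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=38truemm,bottom=38truemm,left=30truemm,right=30truemm]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Why is it hard to respect all individuals' preferences under uncertainty? A proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Nakamura (2025) showed that a Paretian planner who aggregates variational Bewley preferences must ignore someone unless some prior is most plausible for everyone.
We give a short proof of his theorem that relies on no aggregation, separation, or duality theorem.
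We offer one individual a sequence of bets and average the priors on which she turns them down; the only computation is the expansion of a square.
The same argument replaces the maximum in his bound by a sum, and the resulting condition is both necessary and sufficient for the Pareto principle.
\end{abstract}

\section{Introduction}

The Pareto principle asks a planner to follow any ranking on which all individuals agree.
Under risk, it leads to weighted utilitarianism \citep{harsanyi}.
Under uncertainty, it also restricts whose preferences can count: with Subjective Expected Utility preferences and diverse tastes, individuals who hold different beliefs cannot all receive positive weights \citep{hylland,mongin}.

The difficulty survives when preferences are incomplete.
For the multiprior model of \citet{bewley}, \citet{danan} showed that each social prior must belong to the belief set of each individual with a positive weight.
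\citet{nakamura} extended this finding to the variational Bewley preferences of \citet{faro}, in which a function $c$ grades priors by their implausibility.
His main theorem says that the social utility function is a weighted sum of the individual ones, with weights $\alpha_i\geq 0$, and that $c_0\geq\max_i\alpha_ic_i$, where $0$ denotes the planner.
His proof, the only one we know of, obtains the weights from a theorem of \citet{demeyer} and the inequality by applying the separating hyperplane theorem to an enlarged epigraph.

This paper proves the theorem directly from the definitions.
If the planner finds a prior $p$ too plausible, the Pareto principle forces some individual to turn down every bet in a certain family.
Each refusal comes with a prior, which we call her \emph{objection}.
We let each new bet pay more in the states that her earlier objections have overweighted relative to $p$.
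The average objection then converges to $p$ and stays plausible for her, so she finds $p$ plausible after all.
The proof uses neither a separation theorem nor compactness, and it needs no case distinction for infinite values of $c_i$.
It also gives the stronger inequality $c_0\geq\sum_i\alpha_ic_i$, which, unlike the original one, has a converse.

Several ingredients are borrowed.
Testing the Pareto principle on acts that move individuals' utilities separately follows \citet{nakamura}.
Our derivation of the weights is the usual linear-algebra argument for Harsanyi's theorem with independent utilities (cf.~\citealp{fishburn,weymark}).
Controlling an average through the squared norm of a running sum is the device behind the approachability theorem of \citet{blackwell}, the perceptron bound of \citet{novikoff}, and the regret bound of \citet{zinkevich}; see \citet{abernethy} on the link between approachability and regret.
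\citet{freund} proved the minimax theorem by an adaptive scheme in the same spirit.
Our contribution is to apply this device to Paretian aggregation, where it replaces the convex analysis altogether.
Other recent work on aggregating multiprior preferences, such as \citet{kurata} and \citet{mudekereza}, addresses different questions.

Section 2 describes the model, and Section 3 states and proves the theorem.
Section 4 compares the proof with other approaches and establishes the converse.
Section 5 concludes.

\section{Setup}

We use the model of \citet{nakamura} without change.
There are individuals $i\in N=\{1,\dots,n\}$, where $n\geq2$, and a planner $0$.
The state space $S$ is finite, and the outcome space $X$ is a finite-dimensional Euclidean space.
Each agent $i\in N\cup\{0\}$ has a preference $\succsim_i$ on the set $\mathcal F=X^S$ of acts, and outcomes are identified with constant acts.
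We write $\Delta(S)\subseteq\mathbb R^S$ for the set of priors, $v\cdot w$ for the inner product on $\mathbb R^S$, and $\|v\|$ for the Euclidean norm.
For $u:X\to\mathbb R$ and $f\in\mathcal F$, the vector $(u(f(s)))_{s\in S}$ is denoted by $u(f)$.
By convention, $0\cdot(+\infty)=0$.

\begin{definition}[Variational Bewley Preferences]
Let $u:X\to\mathbb R$ be affine and unbounded, and let $c:\Delta(S)\to[0,+\infty]$ be convex and lower semicontinuous with minimum $0$.
The \emph{variational Bewley preference} $(u,c)$ is given by
\[
f\succsim g\iff \big[\;q\cdot u(f)+c(q)\geq q\cdot u(g)\quad\forall q\in\Delta(S)\;\big].
\]
\end{definition}

The function $c$ is called the \emph{perception function}, and its zeros are the most plausible priors.
Since $\min c=0$, constant acts are ranked by $u$.
A \emph{Bewley preference} $(u,P)$ is the case in which $c$ equals $0$ on $P$ and $+\infty$ elsewhere.

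The only restriction on the profile is that each individual can be made better off without affecting the others.

\begin{assumption}[Preference Diversity]
Each $i\in N$ has outcomes $\bar x^i,\underline x^i$ with $\bar x^i\succ_i\underline x^i$ between which every other individual is indifferent.
\end{assumption}

\section{Results}

The planner is subject to the following axiom.

\begin{description}
\item[Standard Pareto.] Whenever acts $f$ and $g$ satisfy $f\succsim_i g$ for every $i\in N$, they satisfy $f\succsim_0 g$.
\end{description}

The next statement, with its middle term omitted, is Theorem 1 of \citet{nakamura}.

\begin{theorem}\label{thm:main}
Let each $\succsim_i$, $i\in N\cup\{0\}$, be a variational Bewley preference $(u_i,c_i)$, and assume Preference Diversity.
If Standard Pareto holds, then for some $(\alpha,\beta)\in\mathbb R^n_+\times\mathbb R$,
\begin{equation}\label{eq:main}
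u_0=\sum_{i\in N}\alpha_iu_i+\beta
\quad\text{and}\quad
c_0(p)\geq\sum_{i\in N}\alpha_ic_i(p)\geq\max_{i\in N}\alpha_ic_i(p)\quad\forall p\in\Delta(S).
\end{equation}
\end{theorem}

The impossibility appears when \eqref{eq:main} is evaluated at a zero of $c_0$.

\begin{corollary}[\citealp{nakamura}]\label{cor:imp}
Under the hypotheses of Theorem \ref{thm:main}, $c_0^{-1}(0)\subseteq c_i^{-1}(0)$ whenever $\alpha_i>0$.
Hence, if $\bigcap_{i\in N}c_i^{-1}(0)$ is empty, some individual has weight $0$.
\end{corollary}

For Bewley preferences, the inclusion reads $P_0\subseteq P_i$, which is the condition of \citet{danan}.
We now give the proof in full.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\textit{Finding the weights.}
By Preference Diversity, the affine map $\varphi:\mathbb R^n\to X$ given by
\[
\varphi(z)=\sum_{i\in N}\frac{z_i-u_i(0)}{u_i(\bar x^i)-u_i(\underline x^i)}\,(\bar x^i-\underline x^i)
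\]
satisfies $u_i(\varphi(z))=z_i$ for all $i\in N$.
The function $u_0\circ\varphi$ is affine and, by Standard Pareto, nondecreasing, so $u_0(\varphi(z))=\sum_i\alpha_iz_i+\beta$ with $\alpha\in\mathbb R^n_+$.
All individuals, and hence the planner, are indifferent between $x$ and $\varphi(u_1(x),\dots,u_n(x))$.
Thus $u_0=\sum_i\alpha_iu_i+\beta$.

\smallskip
\textit{Finding an objector.}
The last inequality in \eqref{eq:main} is trivial.
Suppose that the first fails at $p$, and choose real numbers $t_i<c_i(p)$, $i\in N$, with $c_0(p)<\sum_i\alpha_it_i$.
Then some $i\in N$ has the following property:
\begin{equation}\label{eq:obj}
\text{for every $v\in\mathbb R^S$, some $q\in\Delta(S)$ satisfies}\quad c_i(q)+v\cdot(q-p)<t_i.
\end{equation}
Otherwise, each $i$ has a vector $v_i$ with $q\cdot v_i+c_i(q)\geq p\cdot v_i+t_i$ for all $q$.
Using $\varphi$, take an act $f$ and an outcome $x$ with $u_i(f)=v_i$ and $u_i(x)=p\cdot v_i+t_i$ for all $i\in N$.
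Then $f\succsim_i x$ for all $i\in N$, so $f\succsim_0 x$.
At the prior $p$, this gives $c_0(p)\geq u_0(x)-p\cdot u_0(f)=\sum_i\alpha_it_i$, contrary to the choice of the $t_i$.

\smallskip
\textit{Averaging the objections.}
Fix $i$ satisfying \eqref{eq:obj} and $\varepsilon>0$ with $t_i+2\varepsilon<c_i(p)$.
Starting from $d_0=0$, let $q_k$ be a prior given by \eqref{eq:obj} for $v=2\varepsilon d_{k-1}$, and put $d_k=d_{k-1}+(q_k-p)$.
Any two priors are at squared distance at most $2$, so $\|d_k\|^2-\|d_{k-1}\|^2\leq 2d_{k-1}\cdot(q_k-p)+2$.
Therefore,
\[
c_i(q_k)+\varepsilon\big(\|d_k\|^2-\|d_{k-1}\|^2\big)<t_i+2\varepsilon .
\]
Average over $k=1,\dots,m$, and write $\bar q_m=(q_1+\dots+q_m)/m$.
Since $c_i$ is convex and $d_m=m(\bar q_m-p)$, we obtain
\begin{equation}\label{eq:avg}
c_i(\bar q_m)+\varepsilon m\|\bar q_m-p\|^2<t_i+2\varepsilon\qquad\forall m\geq 1 .
\end{equation}
Both terms on the left are nonnegative, so $\bar q_m\to p$ and $c_i(\bar q_m)<t_i+2\varepsilon$.
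Lower semicontinuity gives $c_i(p)\leq t_i+2\varepsilon$, a contradiction.
\end{proof}

\begin{remark}
The values $c_i(p)=+\infty$ and $\alpha_i=0$ are covered as written.
The numbers $t_i$ exist because $\sum_i\alpha_it_i$ tends to $\sum_i\alpha_ic_i(p)$ as each $t_i$ increases to $c_i(p)$, and every $c_i(q_k)$ is finite by \eqref{eq:obj}.
Note also that the convexity and lower semicontinuity of $c_i$ are each used once, and those of $c_0$ are not used.
\end{remark}

\section{Discussion}

We first explain what the proof saves and then turn to sufficiency.

\subsection{Comparison with Separation Arguments}

\citet{nakamura} forms the closed convex hull of the epigraph of $\alpha_ic_i$ and an auxiliary vertical half-line.
He then needs the point $(p,c_0(p))$ to lie outside this hull, separates the two by a hyperplane, shows that the coefficient on the vertical axis is positive, and normalizes it.
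All of these steps, together with the separation theorem itself, are replaced here by the derivation of \eqref{eq:avg}.
The theorem of \citet{demeyer} is replaced by the map $\varphi$.
Their result is more general, but Preference Diversity makes that generality unnecessary.

Another route is convex duality, the standard tool for variational models \citep{maccheroni,faro}.
One could quote the Fenchel--Moreau theorem, which says here that a perception function is the supremum of its affine minorants, to rule out \eqref{eq:obj}.
This would only move the difficulty into a citation, because that statement is a special case of Nakamura's theorem.
Indeed, let $u_0=u_1$, and let $c_0$ be the supremum of the affine minorants of $c_1$.
Then $c_0$ is a perception function, since it is convex and lower semicontinuous with $0\leq c_0\leq c_1$.
Standard Pareto holds, since $f\succsim_1 g$ says that $q\mapsto q\cdot(u_1(g)-u_1(f))$ is one of these minorants.
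The weights must be $\alpha=(1,0,\dots,0)$, so the theorem yields $c_0=c_1$.

A self-contained proof must therefore establish this duality in some form.
The usual way is through a nearest or proximal point (cf.~\citealp{moreau}), which requires showing that a minimizer exists and deriving its first-order condition.
Averaging requires neither, as any prior satisfying \eqref{eq:obj} will do at each round.

\subsection{The Converse of Theorem \ref{thm:main}}

Example 1 of \citet{nakamura} shows that the bound by the maximum does not imply Standard Pareto.
The bound by the sum does.

\begin{proposition}\label{prop:iff}
Let each $\succsim_i$, $i\in N\cup\{0\}$, be a variational Bewley preference $(u_i,c_i)$, and assume Preference Diversity.
Standard Pareto holds if and only if \eqref{eq:main} holds for some $(\alpha,\beta)\in\mathbb R^n_+\times\mathbb R$.
\end{proposition}

\begin{proof}
Necessity is Theorem \ref{thm:main}.
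If \eqref{eq:main} holds and $f\succsim_i g$ for all $i\in N$, then for every prior $q$,
\[
q\cdot\big(u_0(g)-u_0(f)\big)=\sum_{i\in N}\alpha_i\,q\cdot\big(u_i(g)-u_i(f)\big)\leq\sum_{i\in N}\alpha_ic_i(q)\leq c_0(q),
\]
so $f\succsim_0 g$.
\end{proof}

The two bounds are equivalent when $c_0$, or every individual $c_i$, takes only the values $0$ and $+\infty$.
This accounts for the partial converses in Propositions 1 and 2 of \citet{nakamura}.
Sums of penalty functions are familiar from risk sharing \citep{barrieu}, although we have not seen Proposition \ref{prop:iff} stated before.

The proposition also shows that the obstacle in Corollary \ref{cor:imp} is the only one.
If the individuals share a most plausible prior, then $\sum_i\alpha_ic_i$ is a perception function for any strictly positive weights.
The function $\sum_i\alpha_iu_i$ is unbounded, as composing it with $\varphi$ shows.
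The social preference $(\sum_i\alpha_iu_i,\sum_i\alpha_ic_i)$ then satisfies Standard Pareto and ignores no one.

\section{Concluding Remarks}

We have derived the impossibility theorem for variational Bewley preferences from an explicit affine map and a telescoping sum, and the derivation identifies exactly which social preferences are Paretian.
Preference Diversity enters only through the map $\varphi$, which lets us offer the individuals separate bets at the same time.
The argument therefore does not cover profiles with linearly dependent tastes.
Nor does it address the question, raised by \citet{nakamura}, of how the Pareto principle should be weakened when no prior is most plausible for everyone.

\end{document}
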